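\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the eigenvalue gap in\\ symmetric decorated paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coutinho, Juliano and Spier proved that if rooted graphs are attached to a path in a mirror-symmetric way, and a non-degeneracy condition holds, then two eigenvalues in the support of an end vertex are close. They are less than $\sqrt2$ apart if the path has an odd number of vertices, and at most $1$ apart if this number is even. We give a short, self-contained proof. It cuts the graph at the middle and writes down two eigenvectors that are positive on one half. The bound $1$ comes from the non-negativity of walk counts, and does not need the non-degeneracy condition.

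Separately, a commutator estimate gives the bound $2/\sqrt{n-1}$ for a path on $n\geq3$ vertices. This is a second proof of the odd case, and an improvement for all $n\geq5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take a path on the vertices $1,\dots,n$ and disjoint rooted graphs $G_1,\dots,G_n$, and identify the root of $G_i$ with the vertex $i$. The resulting graph $G$ is a rooted product in the sense of Godsil and McKay~\cite{GM}, and is called a \emph{decorated path}. Graphs here are finite and simple, $n\geq2$, and each $G_i$ is connected. (Components that miss the path affect none of the functions or supports below, so they are discarded.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x/\l in {0/1,2.6/k,4.6/{k+1},6.6/{k+2},9.2/n}{
  \draw (\x,0.7) ellipse (0.6 and 0.7);
  \fill (\x,0) circle (2pt);
  \node at (\x,0.75) {\small $G_{\l}$};
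  \node at (\x,-0.35) {\small $\l$};}
\draw (0,0)--(0.8,0) (1.8,0)--(7.4,0) (8.4,0)--(9.2,0);
\node at (1.3,0) {$\cdots$};
\node at (7.9,0) {$\cdots$};
\draw[dashed] (-0.8,-0.7) rectangle (3.4,1.6);
\draw[dashed] (5.8,-0.7) rectangle (10,1.6);
\node at (1.3,1.25) {$L$};
\node at (7.9,1.25) {$R$};
\end{tikzpicture}
\caption{A decorated path with $n=2k+1$, and its halves $L$ and $R$. When $n=2k$, the two halves are joined by a single edge.}
\label{fig:path}
\end{figure}

For a graph $H$ with adjacency matrix $A(H)$ and a vertex $v$, write
\[
\phi^H=\det(xI-A(H)),\qquad \alpha_v^H=\frac{\phi^H}{\phi^{H\setminus v}} .
\]
An eigenvalue is in the \emph{support} of $v$ if one of its eigenvectors is non-zero at $v$. Our subject is the following theorem.

\begin{theorem}[Coutinho, Juliano and Spier {\cite[Theorem 1]{CJS}}]\label{thm:main}
Let $G$ be a decorated path other than $P_2$ and $P_3$. Suppose that
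\begin{enumerate}
\item[(1)] $\alpha_i^{G_i}=\alpha_{n+1-i}^{G_{n+1-i}}$ for every $i$, and
\item[(2)] no zero of $\alpha_1^G$ is a pole of any $\alpha_i^{G_i}$.
\end{enumerate}
Then the support of the vertex $1$ contains distinct eigenvalues $\lambda$ and $\mu$ with $|\lambda-\mu|<\sqrt2$ if $n$ is odd, and $|\lambda-\mu|\leq1$ if $n$ is even.
\end{theorem}

The proof in~\cite{CJS} first characterizes strong cospectrality of the end vertices. It then folds $G$ into two weighted graphs, and compares their supports through paths with weighted loops. The odd case ends with an intermediate value argument. The even case treats both ends of the spectrum, and ends with a theorem of P\'olya and Szeg\H{o} on maps that preserve Lebesgue measure.

Other arguments cover parts of the statement. For $n=2$ there is a trace argument of Coutinho, Godsil, Juliano and van Bommel~\cite{CGJB}. Once the end vertices are known to be strongly cospectral, the odd case also follows from \cite[Proposition 7]{trees}, or from its extension by Song~\cite[Theorem 3.1]{Song}. Both compare two auxiliary arrowhead matrices, using a pigeonhole argument and Weyl's inequality with its equality case. Neither gives the bound $1$.

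Our proof rests on two observations. Let $\beta$ be the function $\alpha_k^L$ of the left half in Figure~\ref{fig:path}. First, to the right of the last pole of $\beta$, the eigenvalue equation away from the root of $L$ has a \emph{positive} solution. Eigenvectors built from it cannot vanish at $1$, so strong cospectrality and folding are not needed. Second, on the same interval $x(x-\beta(x))$ is a generating function for walks in the variable $1/x$, so it does not increase. This settles the even case in one line.

The intermediate value step in the odd case is the idea of \cite[Lemma 12]{CJS}, and we prove the form we need. Schur complements and positive resolvents are standard tools; see~\cite{LTW} for a recent use on spectral gaps. The only outside results in our proof are the spectral theorem, Cramer's rule, the Schur determinant formula and the Perron--Frobenius theorem.

Section~\ref{sec:prelim} contains the one lemma we need, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The later sections play no part in that proof. Section~\ref{sec:long} gives a bound that improves with $n$ and applies it to quantum walks, and Section~\ref{sec:trees} concerns integral trees.

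\section{Rational functions and positive vectors}\label{sec:prelim}

Let $E_\theta$ be the orthogonal projection onto the $\theta$-eigenspace of $A(H)$, and let $e_v$ be the characteristic vector of $v$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\frac{1}{\alpha_v^H(x)}=e_v^\T(xI-A(H))^{-1}e_v=\sum_\theta\frac{\|E_\theta e_v\|^2}{x-\theta},
\end{equation}
so the zeros of $\alpha_v^H$ are the eigenvalues in the support of $v$. Put $B=A(H\setminus v)$, and let $b$ be the characteristic vector of the neighbours of $v$ in $H\setminus v$. The Schur determinant formula gives
\begin{equation}\label{eq:schur}
\alpha_v^H(x)=x-b^\T(xI-B)^{-1}b .
\end{equation}
If $H$ consists of disjoint graphs $H_1$ and $H_2$ and an edge from $v\in H_1$ to $w\in H_2$, then $B=A(H_1\setminus v)\oplus A(H_2)$. In this case \eqref{eq:cramer} and \eqref{eq:schur} yield the classical recurrence (see~\cite{Schwenk})
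\begin{equation}\label{eq:bridge}
\alpha_v^H=\alpha_v^{H_1}-1/\alpha_w^{H_2}.
\end{equation}

\begin{lemma}\label{lem:alpha}
Let $H$ be connected, let $\alpha=\alpha_v^H$, and let $r$ be the largest pole of $\alpha$, with $r=-\infty$ if there is none.
\begin{enumerate}
\item[(a)] If $H=K_1$, then $\alpha(x)=x$. Otherwise $r\geq0$, and $\alpha'>1$ away from the poles. In both cases $\alpha$ maps $(r,\infty)$ increasingly onto $\mathbb R$.
\item[(b)] If $x$ is not a pole of $\alpha$, there is a vector $z_H(x)$, with entry $1$ at $v$, such that
\[
(xI-A(H))\,z_H(x)=\alpha(x)\,e_v .
\]
If $x>r$, all entries of this vector are positive.
\item[(c)] The function $x(x-\alpha(x))$ is non-increasing on $(r,\infty)$. It is strictly decreasing unless $H$ is a star with centre $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
All is trivial for $K_1$, which we count as a star, so let $H\neq K_1$. Let $b_\tau$ be the projection of $b$ onto the $\tau$-eigenspace of $B$. By \eqref{eq:schur},
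\[
\alpha(x)=x-\sum_{\tau}\frac{\|b_\tau\|^2}{x-\tau},
\]
where we sum over the $\tau$ with $b_\tau\neq0$; these are the poles. Every component of $H\setminus v$ contains a neighbour of $v$, so its Perron vector is not orthogonal to $b$. Hence $r$ is the spectral radius of $B$, and (a) follows from the displayed formula.

Let $z_H(x)$ be $1$ at $v$ and $w=\sum_\tau b_\tau/(x-\tau)$ on $H\setminus v$. Then $(xI-B)w=b$ and $x-b^\T w=\alpha(x)$, which is the equation in (b). For $x>r$ we may expand $(xI-B)^{-1}$ as a geometric series, and obtain
\[
w=\sum_{j\geq0}\frac{B^jb}{x^{j+1}},\qquad x(x-\alpha(x))=\sum_{j\geq0}\frac{b^\T B^jb}{x^{j}} .
\]
The first sum is positive, since each vertex of $H\setminus v$ is reached by a walk in $H\setminus v$ from a neighbour of $v$. The second has non-negative coefficients, so it is non-increasing. It is strictly decreasing unless $b^\T B^2b=\|Bb\|^2$ vanishes, and $Bb=0$ means that $H$ is a star with centre $v$.
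\end{proof}

\section{Two close eigenvalues}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=A(G)$ and $k=\lfloor n/2\rfloor$. Let $L$ be the subgraph induced by $G_1,\dots,G_k$, rooted at $k$. Let $R$ be the subgraph induced by $G_{n+1-k},\dots,G_n$, rooted at $n+1-k$. Build both by adding one $G_i$ at a time, starting from the ends of the path. Then \eqref{eq:bridge} and condition (1) give
\[
\alpha_k^L=\alpha_{n+1-k}^R=:\beta .
\]
Let $r$ be the largest pole of $\beta$, or $-\infty$ if there is none. For $x>r$, Lemma~\ref{lem:alpha} provides positive vectors $z_L=z_L(x)$ and $z_R=z_R(x)$. Each eigenvector below equals $z_L$ on $L$, so its eigenvalue is in the support of $1$.

\begin{center}\textsc{odd $n$}\end{center}

Let $M=G_{k+1}$ and $\alpha=\alpha_{k+1}^{M}$, and write vectors in blocks indexed by $L,M,R$. Take $\theta>r$ with $\beta(\theta)=0$. Then $(z_L,0,-z_R)$, evaluated at $\theta$, is an eigenvector for $\theta$. Thus $\alpha_1^G(\theta)=0$, and by condition (2), $\theta$ is not a pole of $\alpha$. For any $x>r$ that is not a pole of $\alpha$, Lemma~\ref{lem:alpha}(b) gives
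\[
(xI-A)\,\big(z_L,\ \beta(x)z_M,\ z_R\big)=\big(\alpha(x)\beta(x)-2\big)\,e_{k+1}.
\]
So it suffices to solve $\alpha(x)\beta(x)=2$ with $x>r$ and $0<|x-\theta|<\sqrt2$.

Choose $\eps=\pm1$ with $\eps\alpha(\theta)\geq0$. Put $x=\theta+\eps t$, and increase $t$ from $0$ until $x$ meets a pole of $\alpha$ or $\beta$, or indefinitely if it meets none. Along the way $x>r$, and for $t>0$ Lemma~\ref{lem:alpha}(a) gives
\[
\eps\alpha(x)\geq t,\qquad \eps\beta(x)\geq t .
\]
At least one inequality is strict, because $G\neq P_3$ means that $L$, $M$ and $R$ are not all $K_1$. Hence the product $\alpha(x)\beta(x)$ starts at $0$ and exceeds $t^2$ afterwards. It also tends to infinity, since one of the two factors is unbounded. It therefore equals $2$ for some $t$, and there $0<t<\sqrt2$.

\begin{center}\textsc{even $n$}\end{center}

Since $G\neq P_2$, we have $r\geq0$. Take $\lambda>\mu>r$ with $\beta(\lambda)=1$ and $\beta(\mu)=-1$. By Lemma~\ref{lem:alpha}(b),
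\[
(xI-A)\,(z_L,\pm z_R)=(\beta(x)\mp1)\,(e_k\pm e_{k+1}),
\]
so $\lambda$ and $\mu$ are in the support of $1$. Lemma~\ref{lem:alpha}(c) gives
\begin{equation}\label{eq:even}
\lambda(\lambda-1)\leq\mu(\mu+1),
\end{equation}
that is, $\lambda^2-\mu^2\leq\lambda+\mu$. Dividing by $\lambda+\mu>0$, we get $\lambda-\mu\leq1$.
\end{proof}

The even case did not use condition (2). The odd case cannot do without it: the star $K_{1,3}$ is a decorated path with $n=3$ that satisfies (1), and the support of a leaf is $\{0,\pm\sqrt3\}$.

\section{Long paths and perfect state transfer}\label{sec:long}

Distinct vertices $a$ and $b$ are \emph{strongly cospectral} if $E_\theta e_a=\pm E_\theta e_b$ for every eigenvalue $\theta$. Their common support then splits into $\Phi^+$ and $\Phi^-$ according to the sign. We bound the distance between these two sets by computing the norm of a commutator in two bases. This device is familiar from the $\sin\Theta$ theorem of Davis and Kahan~\cite{DK}; we have not seen it applied to strongly cospectral vertices.

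\begin{lemma}\label{lem:comm}
Let $a$ and $b$ be strongly cospectral in a connected graph $G$, and let $f:V(G)\to\mathbb R$ satisfy $f(a)\neq f(b)$. Put
\[
D=\sum_{uv\in E(G)}(f(u)-f(v))^2,\qquad \gamma=\frac{2\sqrt D}{|f(a)-f(b)|}.
\]
Then either $|\lambda-\mu|<\gamma$ for some $(\lambda,\mu)\in\Phi^+\times\Phi^-$, or $|\lambda-\mu|=\gamma$ for all such pairs.
\end{lemma}

\begin{proof}
Let $A=A(G)$, $F=\operatorname{diag}(f)$, $p=(e_a+e_b)/\sqrt2$ and $m=(e_a-e_b)/\sqrt2$. Write $F_{ij}$, $p_i$, $m_j$ for their entries in an orthonormal basis of eigenvectors of $A$, with eigenvalues $\theta_i$. Let $S$ be the set of pairs $(i,j)$ with $\theta_i\in\Phi^+$ and $\theta_j\in\Phi^-$. By strong cospectrality, $p_im_j=0$ outside $S$.

In the vertex basis, the squares of the entries of $AF-FA$ add up to $2D$. In the eigenbasis, its entries are $(\theta_i-\theta_j)F_{ij}$. As $S$ is disjoint from its transpose, $\sum_S(\theta_i-\theta_j)^2F_{ij}^2\leq D$. By Cauchy--Schwarz,
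\[
\frac{(f(a)-f(b))^2}{4}=(p^\T Fm)^2=\Big(\sum_Sp_im_jF_{ij}\Big)^2\leq D\sum_S\frac{p_i^2m_j^2}{(\theta_i-\theta_j)^2}.
\]
The last sum is an average of $(\lambda-\mu)^{-2}$ over $\Phi^+\times\Phi^-$, with positive weights $\|E_\lambda p\|^2\|E_\mu m\|^2$. We have shown that this average is at least $\gamma^{-2}$.
\end{proof}

By Dirichlet's principle, the best choice of $f$ gives $\gamma=2/\sqrt{R_{ab}}$, where $R_{ab}$ is the effective resistance between $a$ and $b$.

\begin{theorem}\label{thm:long}
Let $G\neq P_3$ be a decorated path with $n\geq3$, in which $1$ and $n$ are strongly cospectral. Then two distinct eigenvalues in the support of $1$ are less than $2/\sqrt{n-1}$ apart. Conditions (1) and (2) imply that $1$ and $n$ are strongly cospectral.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:comm} with $f=i$ on $G_i$, so that $\gamma=2/\sqrt{n-1}$. Suppose the second alternative holds. The largest eigenvalue $\rho$ of $G$ lies in $\Phi^+$, so $\Phi^-=\{\rho-\gamma\}$, and $e_1-e_n$ is an eigenvector for $\rho-\gamma$. Since $1$ and $n$ are not adjacent, its Rayleigh quotient is $0$, and so $\rho=\gamma\leq\sqrt2$. But $G$ is connected and properly contains $P_3$, so $\rho>\sqrt2$, a contradiction.

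The last claim is contained in \cite[Theorem 7]{CJS}; here is a direct proof. Let $\theta$ be in the support of $1$, let $y$ be any eigenvector for $\theta$, and put $y_0=y_{n+1}=0$. Then $(\theta I-A(G_i))\,y|_{G_i}=(y_{i-1}+y_{i+1})e_i$. The vector $z_{G_i}(\theta)$ exists by (2), and taking the inner product with it gives
\[
\alpha_i^{G_i}(\theta)\,y_i=y_{i-1}+y_{i+1}\qquad(1\leq i\leq n).
\]
A solution of this system is determined by $y_1$, so the solutions form a line. By (1), reversing the path preserves this line, and thus acts on it by a sign. Hence $E_\theta e_n=\pm E_\theta e_1$. The squared norms of these vectors, over all $\theta$ in the support of $1$, already add up to $1$. So $E_\theta e_n=0$ for every other $\theta$.
\end{proof}

There is \emph{perfect state transfer} between $a$ and $b$ if $|\exp(\mathrm itA)_{ab}|=1$ for some $t>0$. In that case $a$ and $b$ are strongly cospectral~\cite{Godsil}, and distinct eigenvalues in their support are at least $\sqrt2$ apart \cite[Theorems 13 and 14]{CJS}. Given these two facts, we recover a result of~\cite{trees}.

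\begin{corollary}
No decorated path other than $P_2$ and $P_3$ has perfect state transfer between $1$ and $n$. In particular, no tree on four or more vertices has perfect state transfer.
\end{corollary}

\begin{proof}
For $n\geq3$, use Theorem~\ref{thm:long}. For $n=2$, strong cospectrality and \eqref{eq:cramer} give $\phi^{G\setminus1}=\phi^{G\setminus2}$, that is, $\phi^{G_1\setminus1}\phi^{G_2}=\phi^{G_1}\phi^{G_2\setminus2}$. This is condition (1), so the even case in Section~\ref{sec:main} applies. Finally, a tree is a decorated path between any two of its vertices.
\end{proof}

\section{Integral trees}\label{sec:trees}

A graph is \emph{integral} if all its eigenvalues are integers. A tree is \emph{balanced} if the degree of a vertex depends only on its distance from the centre. H\'ic and Nedela~\cite{HN} asked about balanced integral trees of odd diameter, and it was shown in~\cite{CJS} that none has diameter above three. The equality case of \eqref{eq:even} gives this, and also identifies the two close eigenvalues.

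\begin{corollary}
Let $G$ be a decorated path with $n$ even that satisfies (1), and suppose $G$ is not a tree of diameter at most three. Then the two largest eigenvalues of $G$ are distinct and less than $1$ apart, so $G$ is not integral. In particular, no balanced tree of odd diameter at least five is integral.
\end{corollary}

\begin{proof}
One of $L$ and $R$ is not a star centred at its root, so \eqref{eq:even} is strict by Lemma~\ref{lem:alpha}(c). Thus $0<\lambda-\mu<1$. Deleting $k$ and $k+1$ leaves a graph of spectral radius $r$. By interlacing, $\lambda$ and $\mu$ are then the only eigenvalues of $G$ above $r$. For a balanced tree of odd diameter, take the central edge as the path.
\end{proof}

\section{Future research}

Theorem~\ref{thm:long} needs no symmetry of the decorations, and gives a gap below $1$ for all $n\geq5$. For $n=4$ it gives $2/\sqrt3$, and we do not know whether strong cospectrality alone forces a gap of at most $1$. We also do not know the right order of decay in $n$. The smallest gap of the undecorated path has order $n^{-2}$, far below $n^{-1/2}$.

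\end{document}
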